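# A short proof of the exact sequence for Hopf automorphisms and the quantum Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Femić's exact sequence relating the automorphism group of a braided Hopf algebra $B$ to its quantum Brauer group. We adjoin each automorphism $\alpha$ as a group-like element, which turns the twisted module $B_\alpha$ of earlier proofs into an ordinary Yetter–Drinfeld module. The Azumaya property is then immediate, and the kernel is read off from one-dimensional modules. The same argument determines the kernel when Femić's symmetry hypothesis is dropped.

## 1. Introduction

Let $k$ be a field. For a Hopf algebra $K$ with bijective antipode, $\mathcal{YD}(K)$ denotes the category of left-left Yetter–Drinfeld modules, with braiding $\Phi$. Let $G(K)$ be the group of group-likes, and put $T_K=\operatorname{Alg}(K,k)\times G(K)$. Inner and coinner automorphisms commute, so

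$$\Theta_K(\lambda,g)(h)=\lambda^{-1}(h_1)\,gh_2g^{-1}\,\lambda(h_3)\tag{1}$$

defines a homomorphism from $T_K$ to the Hopf automorphism group $\operatorname{Aut}(K)$.

**Theorem 1** (Femić [F, Theorem 5.1]). *Let $H$ be a Hopf algebra with bijective antipode and $\mathcal C=\mathcal{YD}(H)$. Let $B$ be a finite-dimensional Hopf algebra in $\mathcal C$ with $\Phi_{B,M}=\Phi_{M,B}^{-1}$ for all $M\in\mathcal C$. Then there is an exact sequence of groups*

$$1\to G(D(B)^*)\to G(D(B))\xrightarrow{\ \Theta\ }\operatorname{Aut}(\mathcal C;B)\xrightarrow{\ \Pi\ }\operatorname{BQ}(\mathcal C;B).$$

Here $D(B)$ is the Drinfeld double, and $\operatorname{BQ}(\mathcal C;B)$ is the Brauer group of Yetter–Drinfeld $B$-modules in $\mathcal C$. The last map is $\Pi(\alpha)=[\operatorname{End}B_{\alpha^{-1}}]$, with $B_\alpha$ as recalled in §4.

The map $\Theta$ is given by (1). In [F] it is printed with $\lambda$ and $\lambda^{-1}$ interchanged. The image is the same, and (1) is the version whose kernel is the subgroup specified in [F, §3.1].

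### Earlier work

For ordinary Hopf algebras, Caenepeel, Van Oystaeyen and Zhang [CVZ2] constructed $B_\alpha$ and $\Pi$. Van Oystaeyen and Zhang [VZ2] proved exactness, even over commutative rings, extending results of Deegan and Caenepeel.

Panaite and Staic [PS] organized twisted Yetter–Drinfeld modules into a braided crossed category. Panaite and Van Oystaeyen [PV] used it to show that the endomorphism algebras of the finite-dimensional ones are Azumaya, by a proof they call "rather technical".

To obtain the Azumaya property, [CVZ2], [PV] and [F] introduce a second twisted module and compute the braided opposite of the endomorphism algebra. To obtain the kernel, [F] analyzes strongly inner actions of $D(B)$. This takes several pages of diagrams and a further long computation that is omitted.

### What is new

1. **The Azumaya property needs no computation.** The algebra $\operatorname{End}B_\alpha$ is a *trivial* Azumaya algebra over a larger Hopf algebra in which $\alpha$ is inner. The same device removes the twists from the formulas for tensor products and duals.
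2. **The kernel needs no actions of the double.** A Brauer trivialization produces a one-dimensional module as a tensor product over a matrix algebra.
3. **The argument works without the symmetry hypothesis.** We note that this hypothesis forces $H$ to act and coact trivially on $B$. Theorem 4 gives the kernel for every finite-dimensional $B$.

The proof of Theorem 1 is §§3–4. Beyond textbook Hopf algebra theory, it uses only the facts in §2 that define the Brauer group.

Some ingredients have precedents, although we prove them here. Lemma 2 is a form of the product formula of [CVZ1, PV]. One-dimensional twisted modules correspond to the "pairs in involution" of [PS]; for $\alpha=S^2$ this is due to Hajac and Sommerhäuser (see [Z]). Obtaining a homomorphism from a group-graded category follows the pattern of [ENO].

## 2. Conventions

We write $\Delta(h)=h_1\otimes h_2$ and $\rho(m)=m_{-1}\otimes m_0$. The Yetter–Drinfeld condition is

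$$\rho(hm)=h_1m_{-1}S(h_3)\otimes h_2m_0.\tag{2}$$

For example, $K$ satisfies it with the adjoint action $h\cdot x=h_1xS(h_2)$ and the coaction $\Delta$. We call this the *adjoint module*.

As in [F], the braiding is $\Phi(m\otimes n)=n_0\otimes S^{-1}(n_{-1})m$, with inverse $n\otimes m\mapsto n_{-1}m\otimes n_0$. The product $A\# A'$ of two algebras in $\mathcal{YD}(K)$ therefore has multiplication

$$(a\# f)(a'\# f')=aa'_0\,\#\,(S^{-1}(a'_{-1})\cdot f)f'.$$

Tensor products carry the diagonal action and coaction. For finite-dimensional $V$, the dual $V^*$ carries the structures

$$(h\xi)(v)=\xi(S(h)v),\qquad \xi_{-1}\,\xi_0(v)=S^{-1}(v_{-1})\,\xi(v_0).$$

Evaluation $V^*\otimes V\to k$ is then linear and colinear, and $(V\otimes W)^*=W^*\otimes V^*$. We give $\operatorname{End}V$ the action and coaction of $V\otimes V^*$. These constructions treat the action and the coaction separately.

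A nonzero finite-dimensional algebra $A$ in $\mathcal{YD}(K)$ is *Azumaya* if the two maps $A\otimes A\to\operatorname{End}A$ sending $a\otimes b$ to

$$x\mapsto ax_0\,(S^{-1}(x_{-1})\cdot b)\qquad\text{and}\qquad x\mapsto a_0\,(S^{-1}(a_{-1})\cdot x)\,b\tag{3}$$

are bijective.

The Brauer group is defined for every $K$ with bijective antipode, as follows ([CVZ1, VZ1]; see [F, §2] for these conventions). The algebra $\operatorname{End}V$ is Azumaya for every nonzero finite-dimensional $V\in\mathcal{YD}(K)$. Azumaya algebras $A,A'$ are equivalent if $A\#\operatorname{End}V\cong A'\#\operatorname{End}W$ for some such $V,W$. The classes form a group $\operatorname{BQ}(k;K)$ under $\#$, with identity $[k]$.

## 3. Making automorphisms inner

Let $K$ be any Hopf algebra with bijective antipode, and let $\Gamma\le\operatorname{Aut}(K)$. Form the Hopf algebra

$$L=K\rtimes k\Gamma=\bigoplus_{\alpha\in\Gamma}K\alpha,$$

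in which each $\alpha$ is group-like and $\alpha h=\alpha(h)\alpha$. Its antipode maps $K\alpha$ bijectively onto $K\alpha^{-1}$. So the Hopf subalgebra $K_\alpha=K\rtimes k\langle\alpha\rangle$ also has bijective antipode.

An **$\alpha$-module** is a $K$-module and $L$-comodule $M$ such that $\rho(M)\subseteq K\alpha\otimes M$ and the *ordinary* condition (2) holds for all $h\in K$. The $1$-modules are exactly the objects of $\mathcal{YD}(K)$.

If $M$ is an $\alpha$-module and $N$ is a $\beta$-module, then $M\otimes N$ is an $\alpha\beta$-module. Indeed, $K\alpha K\beta=K\alpha\beta$, and

$$\begin{aligned}\rho(h_1m\otimes h_2n)&=h_1m_{-1}S(h_3)h_4n_{-1}S(h_6)\otimes h_2m_0\otimes h_5n_0\\&=h_1m_{-1}n_{-1}S(h_4)\otimes h_2m_0\otimes h_3n_0.\end{aligned}$$

**Lemma 2.** *Let $P$ be an $\alpha$-module and $Q$ a $\beta$-module, both finite-dimensional, such that $\operatorname{End}P$ and $\operatorname{End}Q$ lie in $\mathcal{YD}(K)$. Then $\operatorname{End}P\,\#\operatorname{End}Q\cong\operatorname{End}(Q\otimes P)$ as algebras in $\mathcal{YD}(K)$.*

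*Proof.* Put $A=\operatorname{End}P$. Its coaction has coefficients in $K$, so we can define

$$c:A\otimes Q\to Q\otimes A,\qquad c(a\otimes q)=a_{-1}q\otimes a_0.$$

This map is bijective, with inverse given by the formula for $\Phi$. It is linear by (2) for $A$, and colinear by (2) for $Q$:

$$\begin{aligned}c(h_1\cdot a\otimes h_2q)&=h_1a_{-1}S(h_3)h_4q\otimes h_2\cdot a_0=h\cdot c(a\otimes q),\\ \rho(a_{-1}q\otimes a_0)&=a_{-4}q_{-1}S(a_{-2})a_{-1}\otimes a_{-3}q_0\otimes a_0=a_{-1}q_{-1}\otimes c(a_0\otimes q_0).\end{aligned}$$

Hence

$$\varphi=c\otimes\mathrm{id}:\ A\otimes Q\otimes Q^*\longrightarrow Q\otimes P\otimes P^*\otimes Q^*=\operatorname{End}(Q\otimes P)$$

is a linear and colinear bijection. Explicitly, $\varphi(a\# f)(q\otimes p)=a_{-1}f(q)\otimes a_0(p)$.

We have $h_2\big((S^{-1}(h_1)\cdot f)(q)\big)=h_3S^{-1}(h_2)f(h_1q)=f(hq)$. Taking $h=a'_{-1}$ gives

$$\varphi\big((a\# f)(a'\# f')\big)(q\otimes p)=a_{-1}f\big(a'_{-1}f'(q)\big)\otimes a_0a'_0(p).$$

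The right side is $\varphi(a\# f)\varphi(a'\# f')(q\otimes p)$, so $\varphi$ is multiplicative. ∎

**Proposition 3.** *Suppose that for each $\alpha\in\Gamma$ we are given a nonzero finite-dimensional $P_\alpha\in\mathcal{YD}(K_\alpha)$ with $\rho(P_\alpha)\subseteq K\alpha\otimes P_\alpha$. Then $E_\alpha=\operatorname{End}P_\alpha$ is Azumaya in $\mathcal{YD}(K)$, and*

$$\Gamma\to\operatorname{BQ}(k;K),\qquad\alpha\mapsto[E_{\alpha^{-1}}]$$

*is a homomorphism with kernel $\Gamma\cap\operatorname{Im}\Theta_K$.*

*Proof.* **Step 1: $E_\alpha$ is Azumaya.** It is Azumaya over $K_\alpha$, being the endomorphism algebra of a Yetter–Drinfeld module. Its coaction has coefficients in $K\alpha\,S^{-1}(K\alpha)=K$. So it lies in $\mathcal{YD}(K)$, and the maps (3) over $K$ are the same maps as over $K_\alpha$.

**Step 2: multiplicativity.** Put $e_\alpha=[E_\alpha]$. Each $P_\alpha$ is an $\alpha$-module, and in particular $e_1=1$. By Lemma 2,

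$$E_\alpha\# E_\beta\# E_\gamma\cong\operatorname{End}(P_\gamma\otimes P_\beta\otimes P_\alpha).$$

If $\gamma\beta\alpha=1$, the tensor product on the right is a $1$-module, so $e_\alpha e_\beta e_\gamma=1$. Taking $\gamma=1$ gives $e_{\alpha^{-1}}=e_\alpha^{-1}$. The general case then gives $e_\alpha e_\beta=e_{\beta\alpha}$. Thus $\alpha\mapsto e_{\alpha^{-1}}$ is a homomorphism with kernel $\{\alpha:e_\alpha=1\}$.

**Step 3: $e_\alpha=1$ if and only if there is a one-dimensional $\alpha$-module.** If $X$ is such a module, then $\operatorname{End}X=k$ with trivial action and coaction. Lemma 2 gives $E_{\alpha^{-1}}\cong\operatorname{End}(X\otimes P_{\alpha^{-1}})$. Since $X\otimes P_{\alpha^{-1}}$ is a $1$-module, $e_\alpha=1$.

Conversely, let $e_\alpha=1$. Then $E_\alpha\#\operatorname{End}V\cong\operatorname{End}W$ for some nonzero finite-dimensional $V,W\in\mathcal{YD}(K)$. Put $A=\operatorname{End}W$ and $U=V\otimes P_\alpha$. By Lemma 2, $A\cong\operatorname{End}U$ as algebras in $\mathcal{YD}(K)$.

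The actions $W^*\otimes A\to W^*$ and $A\otimes U\to U$ are given by evaluation maps, so they are $K$-linear and $L$-colinear. Therefore the quotient

$$X=W^*\otimes_AU$$

of the $\alpha$-module $W^*\otimes U$ is again an $\alpha$-module. As a plain module over the matrix algebra $A$, the space $U$ is simple, hence isomorphic to $W$. So $\dim X=\dim(W^*\otimes_AW)=1$.

**Step 4: one-dimensional $\alpha$-modules.** An action on a line is given by a character $\lambda$ of $K$. A coaction with coefficients in $K\alpha$ is given by a group-like $y=g^{-1}\alpha$ with $g\in G(K)$. Condition (2) reads

$$\lambda(h)y=\lambda(h_2)h_1yS(h_3),\qquad\text{equivalently}\qquad\lambda(h_1)yh_2=h_1y\lambda(h_2).$$

Since $yh=g^{-1}\alpha(h)\alpha$, this says $\lambda(h_1)\alpha(h_2)=gh_1g^{-1}\lambda(h_2)$. That is, $\alpha=\Theta_K(\lambda,g)$. ∎

## 4. Proof of Theorem 1

**The hypothesis.** It says that

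$$m_0\otimes S^{-1}(m_{-1})\cdot b=b_{-1}m\otimes b_0\qquad(b\in B,\ m\in M\in\mathcal C).$$

First take $M=H$ with the regular action and $\rho(m)=m_1S(m_3)\otimes m_2$. Putting $m=1$ gives $\rho(b)=1\otimes b$. Next take the adjoint module $M=H$ and apply $\varepsilon\otimes\mathrm{id}$. This gives $S^{-1}(m)\cdot b=\varepsilon(m)b$.

So $H$ acts and coacts trivially on $B$, and every braiding with $B$ is the flip. Consequently $B$ is an ordinary Hopf algebra, and its automorphisms, double and group-likes in $\mathcal C$ are the ordinary ones. Its antipode is bijective because $\dim B<\infty$.

A Yetter–Drinfeld $B$-module in $\mathcal C$ is now a space with Yetter–Drinfeld structures over $B$ and over $H$ that commute with each other. This is an object of $\mathcal{YD}(B\otimes H)$. Thus the identification $\operatorname{BQ}(\mathcal C;B)=\operatorname{BQ}(k;B\rtimes H)$ used in [F] reads $\operatorname{BQ}(\mathcal C;B)=\operatorname{BQ}(k;B\otimes H)$.

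**The map $\Pi$ and its kernel.** Take $K=B\otimes H$, and let $\Gamma=\operatorname{Aut}(B)$ act on the first factor. The coset

$$P_\alpha=B\alpha\subseteq K_\alpha$$

is a subcoalgebra. It is stable under the adjoint actions of $B$ and of $\alpha^{\pm1}$, and $H$ acts trivially on it. So it is a Yetter–Drinfeld submodule of the adjoint module $K_\alpha$, and Proposition 3 applies.

The resulting homomorphism is Femić's $\Pi$. Her $B_\alpha$ is the space $B$ with

$$b\cdot x=\alpha(b_2)xS^{-1}(b_1),\qquad\rho(x)=S(x_2)\otimes x_1.$$

The bijection $j:B_\alpha\to B\alpha$, $j(x)=S(x)\alpha$, satisfies

$$j(b\cdot x)=b_1j(x)S(b_2),\qquad\Delta j(x)=S(x_2)\alpha\otimes j(x_1).$$

The extra factor $\alpha$ in the coaction cancels in $P_\alpha\otimes P_\alpha^*$. Hence $\operatorname{End}B_\alpha\cong E_\alpha$ as algebras in $\mathcal{YD}(K)$.

Finally, $T_K=T_B\times T_H$ and $\Theta_K(t,u)=\Theta_B(t)\otimes\Theta_H(u)$. So $\alpha\otimes\mathrm{id}$ lies in $\operatorname{Im}\Theta_K$ exactly when $\alpha\in\operatorname{Im}\Theta_B$. Therefore $\ker\Pi=\operatorname{Im}\Theta_B$.

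**The kernel of $\Theta$.** This is the standard description of the group-likes and characters of a double. As a coalgebra, $D(B)=B^{*\mathrm{cop}}\otimes B$. Its multiplication is determined by the subalgebras $B^*$ and $B$ and the relation

$$bf=f\big(S^{-1}(b_3)\,(-)\,b_1\big)\,b_2\qquad(b\in B,\ f\in B^*).\tag{4}$$

Its group-likes are the products $\lambda g$ with $(\lambda,g)\in T_B$, and (4) gives $g\lambda=\lambda g$. So $G(D(B))=T_B$ and $\Theta=\Theta_B$.

The group $G(D(B)^*)$ consists of the characters of $D(B)$. By restriction to $B^*$ and $B$, each has the form $\chi_{\lambda,g}(fb)=f(g)\lambda(b)$ for a unique $(\lambda,g)\in T_B$. This formula respects (4) if and only if

$$\lambda(b)g=\lambda(b_2)S^{-1}(b_3)gb_1,\qquad\text{equivalently}\qquad\lambda(b_1)b_2g=gb_1\lambda(b_2).$$

The last equation says $\Theta(\lambda,g)=\mathrm{id}$. So $\chi_{\lambda,g}\mapsto(\lambda,g)$ is a bijection $G(D(B)^*)\to\ker\Theta$. It is multiplicative, because $\chi_{\lambda,g}\chi_{\lambda',g'}=\chi_{\lambda\lambda',\,g'g}$ and $g'=\Theta(\lambda,g)(g')=gg'g^{-1}$. This proves Theorem 1. ∎

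## 5. Dropping the symmetry hypothesis

This section is not needed for Theorem 1. In the examples of [F, §6.1], $H$ acts nontrivially on $B$, so the hypothesis of Theorem 1 fails. It is checked there only for objects $M$ coming from a quasitriangular structure. Proposition 3 still applies to these examples.

Let $B$ be any finite-dimensional Hopf algebra in $\mathcal C$, with the usual convention under which the Radford biproduct $B\rtimes H$ is a Hopf algebra. Call $(\lambda,g)$ a *$\mathcal C$-pair* if $\lambda:B\to k$ is an algebra morphism in $\mathcal C$ and $g:k\to B$ is a coalgebra morphism in $\mathcal C$. For such a pair, define $\Theta(\lambda,g)$ by (1), using the coproduct $b\mapsto b^1\otimes b^2$ of $B$. For a one-dimensional $X\in\mathcal C$, define $\mu_X:B\to B$ by

$$\Phi_{X,B}\Phi_{B,X}=\mu_X\otimes\mathrm{id}_X.$$

**Theorem 4.** *The formula $\Pi(\alpha)=[\operatorname{End}(B\alpha^{-1})]$ defines a homomorphism $\operatorname{Aut}(\mathcal C;B)\to\operatorname{BQ}(k;B\rtimes H)$. Its kernel consists of the products $\Theta(\lambda,g)\mu_X$, where $(\lambda,g)$ is a $\mathcal C$-pair and $X\in\mathcal C$ is one-dimensional.*

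In particular, $\ker\Pi=\operatorname{Im}\Theta$ as soon as $B$ braids symmetrically with the one-dimensional objects.

*Proof.* Put $K=B\rtimes H$, with Hopf projection $\pi:K\to H$. The antipode of a finite-dimensional braided Hopf algebra is bijective [T], and hence so is that of $K$. By [R], we have $B=\{x\in K:x_1\otimes\pi(x_2)=x\otimes1\}$, and for $b\in B$, $h\in H$,

$$h\cdot b=h_1bS(h_2),\qquad\rho(b)=\pi(b_1)\otimes b_2,\qquad\Delta(b)=b^1(b^2)_{-1}\otimes(b^2)_0.$$

So $\Gamma=\operatorname{Aut}(\mathcal C;B)$ is identified with the group of those $\alpha\in\operatorname{Aut}(K)$ with $\alpha|_H=\mathrm{id}$ and $\pi\alpha=\pi$.

Extend $\pi$ to a Hopf map $K_\alpha\to H\otimes k\langle\alpha\rangle$ fixing $\alpha$. Then

$$B\alpha=\{y\in K_\alpha:y_1\otimes\pi(y_2)=y\otimes\alpha\},$$

which is a left coideal. It is stable under the adjoint action because $\alpha$ is central in $H\otimes k\langle\alpha\rangle$: for $y\in B\alpha$, $h\in K_\alpha$ and $w=h_1yS(h_2)$,

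$$w_1\otimes\pi(w_2)=h_1yS(h_4)\otimes\pi(h_2)\,\alpha\,\pi(S(h_3))=w\otimes\alpha.$$

By Proposition 3, $\Pi$ is a homomorphism with kernel $\Gamma\cap\operatorname{Im}\Theta_K$.

To describe this intersection, write $t\in T_K$ uniquely as

$$t=(\lambda,g)(\chi\pi,z),\qquad(\chi,z)\in T_H,\quad\lambda|_H=\varepsilon,\quad\pi(g)=1.$$

If $\Theta_K(t)\in\Gamma$, then $\Theta_H(\chi,z)=\pi\Theta_K(t)|_H=\mathrm{id}$. By Step 4, the pairs $(\chi,z)$ with this property correspond to the one-dimensional $X\in\mathcal C$, with action $\chi$ and coaction $z^{-1}$. For each such pair, $\Theta_K(\chi\pi,z)$ lies in $\Gamma$ and sends $b\in B$ to $\chi^{-1}(b_{-1})\,z\cdot b_0=\mu_X(b)$.

It remains to decide when $\theta=\Theta_K(\lambda,g)$ lies in $\Gamma$. Pairs with $\lambda|_H=\varepsilon$ and $\pi(g)=1$ are the same as pairs of an $H$-linear algebra map $B\to k$ and an $H$-colinear coalgebra map $k\to B$.

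* On $H$ we have $\theta(h)=ghg^{-1}$. So $\theta|_H=\mathrm{id}$ exactly when $g$ is also $H$-linear.
* The equality $\pi\theta=\pi$ means $\pi(x_1)\lambda(x_2)=\lambda(x_1)\pi(x_2)$ for all $x\in K$. For $x=bh$ this reads $b_{-1}\lambda(b_0)h=\lambda(b)h$. So it holds exactly when $\lambda$ is also $H$-colinear.

Thus $\theta\in\Gamma$ exactly when $(\lambda,g)$ is a $\mathcal C$-pair. In that case $b_1\lambda(b_2)=b^1\lambda(b^2)$ and $\lambda^{-1}(b_1)b_2=\lambda^{-1}(b^1)b^2$, so $\theta|_B=\Theta(\lambda,g)$. ∎

The factors $\mu_X$ cannot be omitted. Let $\operatorname{char}k\ne2$, $H=k\mathbb Z_2$ and $B=k[x]/(x^2)$, with $x$ primitive and odd for both the action and the coaction. Then $B\rtimes H$ is Sweedler's Hopf algebra and $\operatorname{Aut}(\mathcal C;B)=k^\times$. The only $\mathcal C$-pair is $(\varepsilon,1)$, while the $\mu_X$ are the two maps $x\mapsto\pm x$. So $\ker\Pi=\{\pm1\}$, in agreement with [VZ2, Example 7].
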